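\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\U}{\mathcal{U}}
\newcommand{\cl}{\mathrm{cl}}

\title{Wallman Duality Without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wallman duality of Bice and Kubi\'s applies to locally closed compact $T_1$ spaces.  We extend it to all Hausdorff spaces and all locally relatively compact $T_1$ spaces.  In particular, the Hausdorff spaces are exactly the spectra of the lattices satisfying a certain first order sentence.  We also determine the spectra of countable subfit semilattices.  Finally, we answer the question of Bice and Kubi\'s on relatively compact subbases, and show that the two set quantifiers in the answer are unavoidable.
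\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Wallman \cite{Wal} showed that a compact $T_1$ space can be rebuilt from the inclusion order on a lattice basis.  Bice and Kubi\'s \cite[Theorem 7.9]{BK} weakened both assumptions.  They proved that the subfit round $\vee$-semilattices are dual to the relatively compact $\cup$-subbases of locally closed compact $T_1$ spaces, i.e. those in which each point has a closed compact neighbourhood.

Related dualities also assume some form of compactness, whether global \cite{BBV,GPV} or local \cite{BS,Bic20,BBMM}, or else equip the poset with a family of covers \cite{Bic19}.  The work closest to ours is that of Delzell, Ighedo and Madden \cite{DIM}, who identified the semilattices that are faithfully represented on their spectra of maximal ideals.  These spectra need not be compact.  However, their condition quantifies over ideals, and it leaves open which spaces actually occur.

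Our first aim is to find out how much compactness is really needed.  For Hausdorff spaces the answer is none, as long as the basis is chosen with care.  We replace `subfit and round' by a weaker axiom, which is first order for distributive lattices.  We then show that every Hausdorff space, every locally relatively compact $T_1$ space and every $T_1$ space that is not countably compact is the spectrum of one of its bases satisfying this axiom.  The result can not be extended to all $T_1$ spaces, under any axiom.

For countable semilattices, roundness can simply be deleted, and we describe the resulting spaces exactly.  Roundness limits the metrizable spectra to locally compact spaces.  Without it they are precisely the $F_{\sigma\delta}$ subsets of the Hilbert cube, which include all Polish spaces as well as $\mathbb{Q}$ and $\mathbb{Q}^\omega$.

Our other aim is to settle \cite[Question 2.7]{BK}, which asks for an order theoretic characterisation of arbitrary relatively compact $T_1$ $\cup$-subbases.  It is not hard to give one of the form `for every ideal there is an ideal such that\,\dots'.  The main point is that nothing simpler exists.  The countable semilattices in question form a complete $\mathbf{\Pi}^1_2$ set, and the whole class can not be axiomatised by a sentence of $L_{\infty\infty}$.  Both obstructions remain even if one asks for just one such subbasis for each space.  So for a first order duality in this generality, it is necessary to allow subbases that are not relatively compact.

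\subsection*{Outline}

Section \ref{Ideals} collects the facts about ideals that we need, and Section \ref{Uniform} introduces the new axiom.  In Section \ref{Spectrum} we show that a subbasis recovers its space exactly when it is `complete'.  Complete bases of non-compact spaces are constructed in Section \ref{Towers}, which leads to our main results, Theorems \ref{Main} and \ref{Hausdorff}.  The spectra of countable semilattices are determined in Section \ref{Countable}.  In Section \ref{Functoriality} we add morphisms, obtaining an equivalence with the category of all Hausdorff spaces and continuous maps.  Section \ref{Relative} characterises relatively compact subbases, both in general and in locally compact spaces.  In Section \ref{Definability} we prove that these characterisations are optimal.

\section{Ideals}\label{Ideals}

\begin{center}
\textbf{Throughout, $S$ denotes a non-empty $\vee$-semilattice.}
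\end{center}

Lattices are not assumed to be bounded.  An \emph{ideal} is a non-empty down-set closed under $\vee$, and a \emph{maximal} ideal is one that is maximal among proper ideals.  We write $I\vee Q$ for the ideal generated by an ideal $I$ and a set $Q\subseteq S$, and we let
\[I\vee p=I\vee\{p\}=\{s\in S:\exists i\in I\ (s\leq i\vee p)\}.\]

\begin{dfn}
We say $p\in S$ \emph{completes} an ideal $J$ if $J\neq S=J\vee p$.
\end{dfn}

So a proper ideal is maximal iff it is completed by every element outside it.

\begin{prp}\label{Zorn}
If $p$ completes $J$ then every proper ideal containing $J$ extends to a maximal ideal omitting $p$.
\end{prp}

\begin{proof}
An ideal containing $J$ is proper iff it omits $p$, so Zorn's lemma applies.
\end{proof}

\begin{dfn}
We call $S$ \emph{subfit}, \emph{conjunctive} or \emph{coatomic} if the corresponding condition holds for all $p,q\in S$ and all ideals $I$.
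\begin{align*}
\tag{Subfit}p\nleq q\quad&\Rightarrow\quad\forall s\ \exists t\geq q\ (p\nleq t\text{ and }s\leq p\vee t).\\
\tag{Conjunctive}p\nleq q\quad&\Rightarrow\quad p\text{ completes some ideal }J\ni q.\\
\tag{Coatomic}I\neq S\quad&\Rightarrow\quad\text{some element completes some ideal }J\supseteq I.
\end{align*}
\end{dfn}

The first is a rewording of subfitness as defined in \cite[\S7]{BK}.  The second is called `ideally conjunctive' in \cite[\S2.4]{DIM}.  By Proposition \ref{Zorn}, the third says that every proper ideal lies in a maximal one.

\begin{prp}\label{SubfitConj}
If $S$ is conjunctive then $S$ is subfit.  The converse holds if $S$ is countable.
\end{prp}

\begin{proof}
If $p$ completes $J\ni q$ and $s\in S$, take $j\in J$ with $s\leq p\vee j$ and let $t=j\vee q$.  Conversely, say $S=\{s_n:n\in\omega\}$ is subfit and $p\nleq q$.  Recursively choose $q\leq t_0\leq t_1\leq\cdots$ with $p\nleq t_n$ and $s_n\leq p\vee t_n$.  Then $p$ completes the ideal generated by the $t_n$.
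\end{proof}

For uncountable $S$ the converse fails, even when $S$ is coatomic.

\begin{xpl}\label{Pairs}
Let $S$ be the lattice of pairs $(U,E)$, ordered coordinatewise, where $U\subseteq2^\omega$ is clopen and $E\subseteq U$ is finite.  To check subfitness, say $p=(U,E)\nleq q=(V,F)$ and $s=(W,H)$.  If $U\nsubseteq V$, take a non-empty clopen $N\subseteq U\setminus(V\cup H)$ and $t=(2^\omega\setminus N,F\cup H)$.  Otherwise take $z\in E\setminus F$ and $t=(2^\omega,(F\cup H)\setminus\{z\})$.

If the second coordinates of an ideal cover $2^\omega$ then so do the first, so the ideal is $S$, by compactness.  Thus each proper ideal lies in some $M_z=\{(U,E):z\notin E\}$.  As $(2^\omega,\{z\})$ completes $M_z$, $S$ is coatomic.  As $(2^\omega,\emptyset)$ belongs to every $M_z$, it completes no ideal, so $S$ is not conjunctive.
\end{xpl}

Any countable elementary sublattice of this example is subfit and hence conjunctive.  So conjunctivity is not first order, as was conjectured in \cite[\S2.5]{DIM}.

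\section{Uniform Subfitness}\label{Uniform}

We recall three notions from \cite{BK}.  A non-empty finite $E\subseteq S$ is \emph{far} if $a\leq b$ holds whenever $a\leq b\vee e$, for all $e\in E$.  We write $p\prec q$ if, for each $s\nleq q$, there is a non-empty finite $E$ such that $E\cup\{p\}$ is far and $s\leq e\vee q$, for all $e\in E$.  Lastly, $S$ is \emph{round} if every $p$ has some $q\succ p$.

Subfitness says that, given $s$ and $r\ngeq p$, there is some $f$ with $s\leq p\vee f$ and $p\nleq r\vee f$.  Our axiom asks that finitely many $f$ suffice for all $r$ above a suitable $t$.

\begin{dfn}
We say $t$ \emph{confines} $p$ if, for each $s\in S$, there is a non-empty finite $F\subseteq S$ such that $s\leq p\vee f$, for all $f\in F$, and
\[\forall r\geq t\ \big(p\nleq r\ \Rightarrow\ \exists f\in F\ (p\nleq r\vee f)\big).\]
We call $S$ \emph{uniformly subfit} if
\[\tag{Uniform}p\nleq q\qquad\Rightarrow\qquad\exists t\geq q\ (p\nleq t\text{ and }t\text{ confines }p).\]
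\end{dfn}

In a distributive lattice, $F$ can be replaced by $\{\bigwedge F\}$.  Thus the uniformly subfit distributive lattices are the models of a single first order sentence.

\begin{prp}\label{RoundUniform}
If $S$ is subfit and round then $S$ is uniformly subfit.
\end{prp}

\begin{proof}
Given $p\nleq q$, take $p'\succ p$ and then $t\geq q$ with $p\nleq t$ and $p'\leq p\vee t$.  We show that $t$ confines $p$.  If $s\leq p'$ then $F=\{t\}$ works.  Otherwise take $E$ witnessing $p\prec p'$ for $s$ and let $F=\{e\vee t:e\in E\}$, so $s\leq p\vee f$, for all $f\in F$.  If $r\geq t$ and $p\leq r\vee f$, for all $f\in F$, then $p\leq r\vee e$, for all $e$ in the far set $E\cup\{p\}$, so $p\leq r$.
\end{proof}

\begin{prp}\label{UniformConj}
If $S$ is uniformly subfit then $S$ is conjunctive.
\end{prp}

\begin{proof}
Given $p\nleq q$, take $t$ as in (Uniform) and an ideal $M\ni t$ that is maximal among those omitting $p$.  Given $s$, take $F$ witnessing that $t$ confines $p$.  If $F\cap M=\emptyset$ then $p\in M\vee f$, for all $f\in F$.  Taking joins, we get $r\in M$ with $r\geq t$ and $p\leq r\vee f$, for all $f\in F$.  But then $p\leq r$, a contradiction.  So $F$ meets $M$ and hence $s\in M\vee p$.  Thus $p$ completes $M\ni q$.
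\end{proof}

Unlike roundness, the new axiom is easy to arrange.  Call a family $S$ of sets \emph{punctured} if $p\setminus\{x\}\in S$ whenever $x\in p\in S$.

\begin{prp}\label{Punctured}
Any punctured $\cup$-semilattice of sets is uniformly subfit.
\end{prp}

\begin{proof}
Given $x\in p\setminus q$, let $t=(p\cup q)\setminus\{x\}$.  For $r\supseteq t$, we have $p\nsubseteq r$ iff $x\notin r$.  So $t$ confines $p$, as witnessed by $F=\{s\setminus\{x\}\}$.
\end{proof}

\section{The Spectrum}\label{Spectrum}

\begin{dfn}
The \emph{spectrum} $\widehat{S}$ is the space of maximal ideals of $S$, with the topology generated by the sets
\[\widehat{S}_p=\{M\in\widehat{S}:p\notin M\}.\]
\end{dfn}

Taking complements identifies this with the spectrum of minimal grills in \cite{BK}.

By a \emph{$\cup$-subbasis} we always mean a $T_1$ $\cup$-subbasis in the sense of \cite{BK}.  This is a non-empty subbasis $S$ of a $T_1$ space $X$, closed under pairwise unions, with $\bigcup S=X$ and $\bigcap S=\emptyset$.  If $S$ is also closed under pairwise intersections, we call it a \emph{lattice basis}.  For $x\in X$, the sets
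\[I_x=\{p\in S:x\notin p\}\]
are then pairwise incomparable proper ideals.  For any ultrafilter $\U$ on the set $X$, the family $S\setminus\U$ is an ideal or empty, and
\begin{equation}\label{Limit}
\U\text{ converges to }x\qquad\Leftrightarrow\qquad S\setminus\U\subseteq I_x.
\end{equation}

\begin{dfn}
Given a $\cup$-subbasis $S$ of $X$, we call an ultrafilter $\U$ on $X$ \emph{Cauchy} if
\[\tag{Cauchy}\exists p\in S\cap\U\ \ \forall s\in S\ \ \exists t\in S\setminus\U\ \ (s\subseteq p\cup t).\]
We call $S$ \emph{complete} if every Cauchy ultrafilter converges and, for all $p,s\in S$,
\[\tag{Splitting}x\in p\qquad\Rightarrow\qquad\exists t\in S\ (x\notin t\text{ and }s\subseteq p\cup t).\]
\end{dfn}

The latter is an unbounded form of the usual axiom for a Wallman base.  It is automatic when $S$ is punctured.

\begin{thm}\label{Recovery}
A $\cup$-subbasis $S$ of $X$ is complete iff $\widehat{S}=\{I_x:x\in X\}$.  In this case $x\mapsto I_x$ is a homeomorphism from $X$ onto $\widehat{S}$ taking each $p\in S$ to $\widehat{S}_p$.
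\end{thm}

\begin{proof}
(Splitting) says exactly that each $I_x$ is maximal, while (Cauchy) says that $S\setminus\U$ is an ideal completed by some element.  So if $\widehat{S}=\{I_x:x\in X\}$ then $S$ is complete, by Proposition \ref{Zorn} and \eqref{Limit}.

Conversely, say $S$ is complete and $M\in\widehat{S}$.  Take $p\notin M$ and an ultrafilter $\U$ containing $p\setminus m$, for all $m\in M$.  Then $M\subseteq S\setminus\U\neq S$, so $M=S\setminus\U$ and $\U$ is Cauchy.  For any limit $x$ of $\U$, we get $M\subseteq I_x$ and hence $M=I_x$.  The bijection $x\mapsto I_x$ then takes one subbasis to the other, so it is a homeomorphism.
\end{proof}

The faithful representation in the next result is due to \cite{DIM}.

\begin{cor}\label{Duality}
Every complete $\cup$-subbasis is conjunctive.  Conversely, if $S$ is conjunctive then $p\mapsto\widehat{S}_p$ is an isomorphism onto a complete $\cup$-subbasis of $\widehat{S}$, which is a lattice basis if $S$ is a distributive lattice.
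\end{cor}

\begin{proof}
If $S$ is complete and $x\in p\setminus q$ then $p$ completes $I_x\ni q$.

We always have $\widehat{S}_{p\vee q}=\widehat{S}_p\cup\widehat{S}_q$.  As maximal ideals are non-empty, proper and incomparable, the sets $\widehat{S}_p$ form a $\cup$-subbasis.  If $S$ is conjunctive then $p\mapsto\widehat{S}_p$ reflects the order, by Proposition \ref{Zorn}.  This isomorphism takes each $M\in\widehat{S}$ to $I_M$, so the subbasis is complete, by Theorem \ref{Recovery}.  Lastly, say $S$ is a distributive lattice and $p,q\notin M\in\widehat{S}$.  Then $p\leq q\vee m$, for some $m\in M$, so $p\leq(p\wedge q)\vee m$ and $p\wedge q\notin M$.  Thus $\widehat{S}_{p\wedge q}=\widehat{S}_p\cap\widehat{S}_q$.
\end{proof}

No spaces are lost by restricting to uniformly subfit distributive lattices.

\begin{prp}\label{NoLoss}
Any space with a complete $\cup$-subbasis $S$ has a complete punctured lattice basis.
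\end{prp}

\begin{proof}
The sets $(\bigcap E)\setminus F$, for finite $F\subseteq X$ and non-empty finite $E\subseteq S$, form a punctured lattice basis $L\supseteq S$.  Principal ultrafilters always converge, so let $\U$ be a non-principal ultrafilter that is Cauchy for $L$, as witnessed by $p$.  Enlarging $p$, we may assume $p\in S$.  For each $s\in S$, we have $t=(\bigcap E)\setminus F\notin\U$ with $s\subseteq p\cup t$.  As $F\notin\U$, some $e\in E$ is not in $\U$, and $s\subseteq p\cup e$.  So $\U$ is Cauchy for $S$ and hence converges.
\end{proof}

For $A,B\subseteq X$, we write $A\ll B$ if every open cover of $B$ has a finite subfamily covering $A$.  We call $A$ \emph{relatively compact} if $A\ll X$, and we call a subbasis relatively compact if its members are.  The space $X$ is \emph{locally relatively compact} if each point has a relatively compact neighbourhood.

It is standard that $A\ll B$ iff every ultrafilter containing $A$ has a limit in $B$.  If $\U\ni A$ has no limit in $B$ then $S\setminus\U$ covers $B$, by \eqref{Limit}, but no finite subfamily covers $A$.  This gives Alexander's subbasis lemma in the following form, for $p\in S$.
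\begin{equation}\label{Alexander}
p\ll B\qquad\Leftrightarrow\qquad\text{every ideal of $S$ covering $B$ contains }p.
\end{equation}

The next result is essentially \cite[Theorem 2.6]{BK}.

\begin{prp}\label{RelComplete}
Every relatively compact $\cup$-subbasis is complete and coatomic.
\end{prp}

\begin{proof}
No proper ideal covers $X$, so each lies in some $I_x$.  As the $I_x$ are incomparable, they are exactly the maximal ideals.
\end{proof}

\section{Towers}\label{Towers}

Relative compactness yields completeness by making many ultrafilters converge.  We now do the opposite and make very few ultrafilters Cauchy.  The idea is to use the non-compactness of $X$ to build a basis in which any set covering a distant region must also cover almost all of the nearer ones.

\begin{dfn}
A \emph{tower} in $X$ is an increasing open cover $(O_\alpha)_{\alpha<\kappa}$, indexed by an infinite cardinal, together with an open cover $\mathcal{C}$ of $X$ such that no $O_{\alpha+1}\setminus O_\alpha$ is covered by finitely many members of $\mathcal{C}$.
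\end{dfn}

\begin{prp}\label{TowerBasis}
Any $T_1$ space with a tower has a complete punctured lattice basis $S\ni\emptyset$ such that
\begin{equation}\label{Finite}
\forall p\in S\ \exists q\in S\ \forall t\in S\ (q\subseteq p\cup t\ \Rightarrow\ p\setminus t\text{ is finite}).
\end{equation}
\end{prp}

\begin{proof}
Call a set \emph{small} if it lies in some $O_\alpha$ and is covered by finitely many members of $\mathcal{C}$.  Let $S$ consist of the open sets $p$ such that, for some $O\in\{\emptyset\}\cup\{O_\alpha:\alpha<\kappa\}$,
\[O\setminus p\text{ is finite}\qquad\text{and}\qquad p\setminus O\text{ is small}.\]
If $O\subseteq O'$ witness this for $p$ and $p'$ then $O$ witnesses it for $p\cap p'$ and $O'$ for $p\cup p'$.  Also $S$ is punctured and contains every small open set, so it is a lattice basis.

Given $p\in S$, take $\alpha$ with $p\subseteq O_\alpha$ and let $q=O_{\alpha+1}\in S$.  Say $q\subseteq p\cup t$, where $O$ witnesses $t\in S$.  Then $t$ contains $O_{\alpha+1}\setminus O_\alpha$, which is not small, so $O\nsubseteq O_\alpha$.  Hence $p\subseteq O_\alpha\subseteq O$ and $p\setminus t$ is finite, proving \eqref{Finite}.  It follows that every Cauchy ultrafilter contains a finite set and therefore converges.
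\end{proof}

The second case of the following proof adapts the idea of propagating open sets along a chain of closed subspaces, which we take from the theory of $H$-closed spaces (see \cite{Kat}).

\begin{thm}\label{TowersExist}
Every non-compact Hausdorff space has a tower, as does every $T_1$ space that is not countably compact.
\end{thm}

\begin{proof}
Take an open cover with no finite subcover, of least cardinality, and enumerate it by that cardinal.  No proper initial segment covers $X$.  Taking unions of initial segments and passing to a cofinal subsequence, we get a strictly increasing open cover $(U_\alpha)_{\alpha<\kappa}$, where $\kappa$ is an infinite regular cardinal.  If $X$ is not countably compact then $\kappa=\omega$.  Pick $x_\alpha\in U_{\alpha+1}\setminus U_\alpha$, so that
\[x_\xi\in U_\alpha\qquad\Leftrightarrow\qquad\xi<\alpha.\]

\emph{Case 1: some $D\subseteq\{x_\alpha:\alpha<\kappa\}$ of size $\kappa$ is a discrete subspace.}  This always holds if $\kappa=\omega$, as $X$ is $T_1$.  Partition $D$ into sets $(D_\alpha)_{\alpha<\kappa}$ of size $\kappa$ and let
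\[K_\alpha=\cl\Big(\bigcup_{\beta\geq\alpha}D_\beta\Big)\setminus U_\alpha.\]
These closed sets decrease and have empty intersection.  As $D$ is discrete, $K_\alpha\setminus K_{\alpha+1}$ contains $D_\alpha\setminus U_\alpha$.  This set has size $\kappa$, so it lies in no $U_\beta$.  Thus the sets $O_\alpha=X\setminus K_\alpha$ form a tower with $\mathcal{C}=\{U_\beta:\beta<\kappa\}$.

\emph{Case 2: there is no such $D$, and $X$ is Hausdorff.}  Let $A_\alpha=\{x_\xi:\xi\geq\alpha\}$ and $K_\alpha=\cl(A_\alpha)\subseteq X\setminus U_\alpha$.  The isolated points of $A_\alpha$ are dense in $A_\alpha$.  Indeed, if $V$ is open and $\xi$ is least with $x_\xi\in V\cap A_\alpha$ then $V\cap U_{\xi+1}\cap A_\alpha=\{x_\xi\}$.  There are fewer than $\kappa$ of these isolated points, so they all lie in some $U_\beta$, and then $K_\alpha\setminus K_\beta$ is dense in $K_\alpha$.  Passing to a cofinal subsequence, we obtain decreasing non-empty closed sets $(K_\alpha)_{\alpha<\kappa}$ with empty intersection such that
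\[K_\alpha\setminus K_{\alpha+1}\text{ is dense in }K_\alpha,\text{ for all }\alpha<\kappa.\]

Let $\mathcal{W}$ be the family of open sets containing $K_\alpha\setminus K_{\alpha+1}$, for some $\alpha$.  We claim that $\mathcal{W}$ has the finite intersection property.  Take $W_1,\dots,W_n\in\mathcal{W}$, ordered so that the corresponding indices satisfy $\alpha_1\geq\dots\geq\alpha_n$.  Certainly $W_1$ meets $K_{\alpha_1}$.  If the open set $W_1\cap\dots\cap W_i$ meets $K_{\alpha_i}\subseteq K_{\alpha_{i+1}}$ then it meets the dense subset $W_{i+1}\cap K_{\alpha_{i+1}}$ of $K_{\alpha_{i+1}}$.  The claim follows by induction.

Take an ultrafilter $\U\supseteq\mathcal{W}$.  As $X$ is Hausdorff, $\U$ has at most one limit, so it has no limit in $K_\gamma$, for some $\gamma<\kappa$.  Thus $X\setminus K_\gamma$ and the open sets outside $\U$ together form an open cover $\mathcal{C}$.  Say $\alpha\geq\gamma$ and finitely many members of $\mathcal{C}$ cover $K_\alpha\setminus K_{\alpha+1}$.  Discarding $X\setminus K_\gamma$ and taking the union of the rest, we get a member of $\mathcal{W}$ outside $\U$, a contradiction.  So the sets $O_\alpha=X\setminus K_{\gamma+\alpha}$ form a tower with $\mathcal{C}$.
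\end{proof}

We can now put the pieces together.

\begin{thm}\label{Main}
Every uniformly subfit $\vee$-semilattice, and in particular every subfit round one, is isomorphic to a complete $\cup$-subbasis of its spectrum.  Conversely, let $X$ be a $T_1$ space that is
\begin{enumerate}
\item Hausdorff, or
\item locally relatively compact, or
\item not countably compact.
\end{enumerate}
Then $X$ has a uniformly subfit lattice basis $S$ for which $x\mapsto I_x$ is a homeomorphism from $X$ onto $\widehat{S}$.
\end{thm}

\begin{proof}
The first part follows from Propositions \ref{RoundUniform} and \ref{UniformConj} and Corollary \ref{Duality}.  If $X$ is locally relatively compact, e.g. if $X$ is compact, then its relatively compact open sets form a complete punctured lattice basis, by Proposition \ref{RelComplete}.  In the remaining cases, such a basis is provided by Theorem \ref{TowersExist} and Proposition \ref{TowerBasis}.  Now apply Proposition \ref{Punctured} and Theorem \ref{Recovery}.
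\end{proof}

One more first order axiom, a local form of normality, isolates the Hausdorff spaces.

\begin{dfn}
A lattice with minimum $0$ is \emph{separated} if, for every $p$, there is some $q$ such that, whenever $q\leq p\vee a$, $q\leq p\vee b$ and $p\leq a\vee b$,
\[\tag{Separated}\exists e,f\ (p\leq a\vee e,\ p\leq b\vee f\text{ and }e\wedge f=0).\]
\end{dfn}

Thus we have a finitely axiomatised elementary class
\[\mathbf{HLat}=\text{separated uniformly subfit distributive lattices with }0.\]

\begin{thm}\label{Hausdorff}
Every $S\in\mathbf{HLat}$ is isomorphic to a basis of $\widehat{S}$, which is Hausdorff.  Conversely, every Hausdorff space $X$ has a basis $S\in\mathbf{HLat}$ with $X\cong\widehat{S}$.
\end{thm}

\begin{proof}
Say $S\in\mathbf{HLat}$.  It is isomorphic to a lattice basis of $\widehat{S}$, by Proposition \ref{UniformConj} and Corollary \ref{Duality}.  Given distinct $M,N\in\widehat{S}$, take $p\notin M\cup N$ and the corresponding $q$.  As $M\vee p=N\vee p=M\vee N=S$, there are $a\in M$ and $b\in N$ with $q\leq p\vee a$, $q\leq p\vee b$ and $p\leq a\vee b$.  The resulting $e$ and $f$ satisfy $M\in\widehat{S}_e$, $N\in\widehat{S}_f$ and $\widehat{S}_e\cap\widehat{S}_f=\widehat{S}_0=\emptyset$.

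Conversely, we need only check that the bases used in Theorem \ref{Main} are separated.  If $X$ is compact, take all open sets, let $q=X$ and apply normality.  Otherwise take $S$ and $q$ from Proposition \ref{TowerBasis}.  Then $p\setminus a$ and $p\setminus b$ are disjoint finite sets, so they lie in disjoint members of $S$.
\end{proof}

Theorem \ref{Main} does not extend to all $T_1$ spaces.

\begin{xpl}\label{NoSubbasis}
Give $X=(\omega\times\omega_1)\cup\{\infty\}$ the coarsest topology in which all singletons, all \emph{columns} $C_n=\{n\}\times\omega_1$ and all \emph{tails} $T_\alpha=(\omega\times[\alpha,\omega_1))\cup\{\infty\}$, for $\alpha<\omega_1$, are closed.  We show that $X$ has no complete $\cup$-subbasis.

A non-principal ultrafilter containing no column converges to $\infty$, while one containing $C_n$ but not $T_\alpha$ converges to $(n,\alpha)$.  So the non-convergent ultrafilters are those containing a column and every tail.  Hence a set is relatively compact iff it meets each column in a countable set.

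For open $p$, let $\rho(p)=\{n:p\cap C_n\text{ is uncountable}\}$.  If $\infty\in p$ then $\rho(p)$ is cofinite.  Any neighbourhood of $(n,\alpha)$ contains all but finitely many points of $\{n\}\times\alpha$, so $C_n\setminus p$ is finite whenever $n\in\rho(p)$.

Given a $\cup$-subbasis $S$, we can therefore choose $p\in S$ with $\infty\in p$ and $\rho(s)\subseteq\rho(p)$, for all $s\in S$.  Then every $s\setminus p$ is relatively compact, but $p$ is not.  Take a non-convergent ultrafilter $\U\ni p$.  The ideal $S\setminus\U$ covers $X$, so each $s\setminus p$ lies in one of its members.  Thus $\U$ is Cauchy and $S$ is not complete.
\end{xpl}

By Proposition \ref{NoLoss}, uniformly subfit distributive lattices capture every space that has a complete $\cup$-subbasis at all.  However, we have no intrinsic description of these spaces in the case left open by Theorem \ref{Main}.

\begin{qst}
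Which countably compact non-Hausdorff $T_1$ spaces have a complete $\cup$-subbasis?
\end{qst}

\section{Countable Semilattices}\label{Countable}

By Proposition \ref{SubfitConj} and Corollary \ref{Duality}, the countable subfit $\vee$-semilattices are dual to the countable complete $\cup$-subbases.  Here we can say exactly which spaces arise.

A space is \emph{perfect} if its open sets are $F_\sigma$, and \emph{locally perfect} if it is covered by perfect open subspaces.  A set is \emph{locally closed} if it is the difference of two open sets.  Following Frol\'ik (see \cite{Fro} and \cite{KK}), a sequence of covers is \emph{complete} if every ultrafilter containing a member of each cover converges.

\begin{thm}\label{CountableSpectra}
A space $X$ is homeomorphic to the spectrum of a countable subfit $\vee$-semilattice iff it is second countable, $T_1$ and locally perfect, and has a complete sequence of countable covers by locally closed sets.
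\end{thm}

\begin{proof}
Say $S$ is a countable complete $\cup$-subbasis of $X$.  For $p,s\in S$, (Splitting) yields
\[p\cap s=\bigcup\{s\setminus t:t\in S\text{ and }s\subseteq p\cup t\}.\]
As $F_\sigma$ sets are closed under finite intersections and countable unions, each $s\in S$ is perfect.  (Splitting) also shows that
\[\mathcal{A}_{p,s}=\{X\setminus p\}\cup\{X\setminus t:t\in S\text{ and }s\subseteq p\cup t\}\]
covers $X$.  An ultrafilter containing a member of $S$ and a member of each $\mathcal{A}_{p,s}$ is Cauchy, so these covers form a complete sequence.

Conversely, say $X$ has the listed properties, with complete sequence $(\mathcal{A}_n)_{n\in\omega}$.  If $X$ is locally relatively compact then it has a countable relatively compact $\cup$-subbasis and Proposition \ref{RelComplete} applies.  So assume it is not.

A finite union of perfect open subspaces is perfect, as each of its closed subsets is a finite union of $G_\delta$ sets.  So $X$ has an increasing cover $(P_n)$ by perfect open subspaces, and we may assume $P_0$ is not relatively compact.  As $X$ is Lindel\"of, there is then an increasing open cover $(U_n)$ of $X$ and points $d_n\in P_0\setminus U_n$.  The set $D=\{d_n:n\in\omega\}$ is infinite and meets each $U_n$ in a finite set, so all its subsets are closed.  Partition $D$ into infinite sets $(D_n)$ and let
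\[O_n=P_n\setminus\bigcup_{m\geq n}D_m.\]
This is an increasing cover by perfect open subspaces, with $D_n\subseteq O_{n+1}\setminus O_n$.

Fix a countable basis $\mathcal{B}\ni\emptyset$, each member of which lies in some $O_n\cap U_n$.  For $B\in\mathcal{B}$ and $A_k\in\mathcal{A}_k$, the set $O_n\cap B\cap A_0\cap\dots\cap A_n$ is $F_\sigma$ in $O_n$.  So there is a countable family $\mathcal{F}_n\ni\emptyset$ of relatively closed subsets of $O_n$ such that
\begin{enumerate}
\item every open subset of $O_n$ is a union of members of $\mathcal{F}_n$, and
\item each member of $\mathcal{F}_n$ lies in a member of $\mathcal{A}_k$, for every $k\leq n$.
\end{enumerate}
Let $S$ consist of the finite unions of members of $\mathcal{B}\cup\{O_n\setminus F:n\in\omega\text{ and }F\in\mathcal{F}_n\}$.  This is a countable $\cup$-subbasis containing each $O_n$.

For (Splitting), say $x\in p$ and $p\cup s\subseteq O_n$.  By (1), we have $F\in\mathcal{F}_n$ with $x\in F\subseteq p$, and we can take $t=O_n\setminus F$.

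Now let $\U$ be Cauchy, as witnessed by $p$, and take any $n$ with $p\subseteq O_n$.  Then some $t\in S\setminus\U$ satisfies $O_{n+1}\subseteq p\cup t$, so $D_n\subseteq t$.  Members of $\mathcal{B}$ meet $D_n$ in finite sets, and $O_m$ misses $D_n$ when $m\leq n$.  So $t\supseteq O_m\setminus F$, for some $m>n$ and $F\in\mathcal{F}_m$.  Thus $F\supseteq p\setminus t\in\U$, and (2) shows that $\U$ contains a member of each of $\mathcal{A}_0,\dots,\mathcal{A}_n$.  As $n$ can be arbitrarily large, $\U$ converges.  So $S$ is complete.
\end{proof}

For countable $S$, the maximal ideals form a $G_\delta$ subset of the Cantor cube $2^S$.  Indeed, they are the proper ideals $M$ such that, for all $p$ and $s$, either $p\in M$ or $s\leq p\vee t$, for some $t\in M$.

\begin{cor}\label{Metrizable}
A metrizable space is homeomorphic to the spectrum of a countable subfit $\vee$-semilattice iff it is homeomorphic to an $F_{\sigma\delta}$ subset of the Hilbert cube $Q$.
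\end{cor}

\begin{proof}
If $X=\bigcap_n\bigcup_kK_{n,k}$, with each $K_{n,k}\subseteq Q$ closed, then the covers $\mathcal{A}_n=\{X\cap K_{n,k}:k\in\omega\}$ form a complete sequence, so Theorem \ref{CountableSpectra} applies.

Conversely, say $S$ is a countable complete $\cup$-subbasis of metrizable $X$.  We may assume $X\subseteq Q$.  For each $p\in S$, choose an open $\tilde{p}\subseteq Q$ with $\tilde{p}\cap X=p$.  For $z\in Q$, let $J_z=\{p\in S:z\notin\tilde{p}\}$.  We claim that $z\in X$ iff
\[J_z\in\widehat{S}\qquad\text{and}\qquad z\in\cl_Q\big(\bigcap E\big),\text{ for all non-empty finite }E\subseteq S\setminus J_z.\]
These conditions certainly hold if $z\in X$.  If they hold then $J_z=I_x$, for some $x\in X$, and $z$ is in the closure of every neighbourhood of $x$, so $z=x$.  Preimages of open subsets of $2^S$ under $z\mapsto J_z$ are $F_\sigma$, so the first condition defines an $F_{\sigma\delta}$ set.  The second defines a closed set.
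\end{proof}

By comparison, the spaces of maximal filters of countable posets are strong Choquet \cite{MS}, so the metrizable ones are all Polish.

\section{Functoriality}\label{Functoriality}

Let $S$ and $S'$ be complete $\cup$-subbases of $X$ and $X'$.  As in \cite[\S8]{BK}, a partial function $\phi$ from $X$ to $X'$ is \emph{wide continuous} if each $\phi^{-1}[p']$, for $p'\in S'$, is a union of members of $S$.  We also follow \cite{BK} in encoding $\phi$ by the relation
\[p\sqsubset_\phi p'\qquad\Leftrightarrow\qquad p\subseteq\phi^{-1}[p'].\]
There $\phi$ is further required to preserve closed compact sets.  Quantifying over ideals lets us drop this requirement.

For $Q\subseteq S$, write $p\lhd Q$ if $J\vee Q=S$, for every ideal $J$ completed by $p$.  Then
\begin{equation}\label{Cover}
p\lhd Q\qquad\Leftrightarrow\qquad p\subseteq\bigcup Q.
\end{equation}
Indeed, if $x\in p\setminus\bigcup Q$ then $p$ completes $I_x=I_x\vee Q$.  Conversely, if $p$ completes $J$ and $J\vee Q\neq S$ then $J\vee Q\subseteq I_x$, for some $x\in p$, by Proposition \ref{Zorn}.

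\begin{dfn}
Given ${\sqsubset}\subseteq S\times S'$, let $[p']=\{p\in S:p\sqsubset p'\}$.  We call $\sqsubset$ a \emph{morphism} if the following conditions hold.
\begin{description}
\item[Saturation] If $p\lhd[p']$ then $p\sqsubset p'$.
\item[Decomposition] If $p\sqsubset p'\leq q'\vee r'$ then $p\lhd[q']\cup[r']$.
\item[Completion] If $p\sqsubset p'$, $p$ completes $J$ and $s'\in S'$ then some $t'\in S'$ satisfies $s'\leq p'\vee t'$ and $J\vee[t']\neq S$.
\end{description}
We call it \emph{total} if $p\lhd\bigcup_{p'\in S'}[p']$, for all $p\in S$.
\end{dfn}

\begin{thm}\label{Morphisms}
The map $\phi\mapsto{\sqsubset_\phi}$ is a bijection from wide continuous partial functions to morphisms, under which total functions correspond to total morphisms.  Moreover,
\begin{equation}\label{Composition}
p\sqsubset_{\psi\circ\phi}p''\qquad\Leftrightarrow\qquad p\lhd\{q:\exists q'\ (q\sqsubset_\phi q'\sqsubset_\psi p'')\}.
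\end{equation}
\end{thm}

\begin{proof}
For $\sqsubset_\phi$, wide continuity means that $\bigcup[p']=\phi^{-1}[p']$.  So $\sqsubset_\phi$ determines $\phi$.  With \eqref{Cover}, this also gives Saturation, Decomposition, \eqref{Composition} and the claim about totality.  For Completion, take $x\in p$ with $J\subseteq I_x$.  As $\phi(x)\in p'$, (Splitting) yields $t'\not\ni\phi(x)$ with $s'\subseteq p'\cup t'$, and then $J\vee[t']\subseteq I_x$.

Conversely, given a morphism $\sqsubset$ and $x\in X$, let $M_x=\{p'\in S':[p']\subseteq I_x\}$.  By Decomposition, this is a down-set closed under $\vee$.  Say $p'\notin M_x$, so $x\in p\sqsubset p'$, for some $p$.  For any $s'\in S'$, Completion with $J=I_x$ yields $t'\in M_x$ with $s'\leq p'\vee t'$.  So whenever $M_x\neq S'$, it is a maximal ideal, and we define $\phi(x)$ by $M_x=I_{\phi(x)}$.  Then $\phi^{-1}[p']=\bigcup[p']$, so $\phi$ is wide continuous, and ${\sqsubset}={\sqsubset_\phi}$, by Saturation.
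\end{proof}

Thus the conjunctive $\vee$-semilattices form a category, with composition given by \eqref{Composition}, which is equivalent to that of complete $\cup$-subbases and wide continuous partial functions.  When $S$ is a basis, a total function is wide continuous iff it is continuous.  So Theorem \ref{Hausdorff} has the following consequence.

\begin{cor}
The category of Hausdorff spaces and continuous maps is equivalent to $\mathbf{HLat}$ with total morphisms.
\end{cor}

\section{Relative Compactness}\label{Relative}

We now turn to \cite[Question 2.7]{BK}.

\begin{dfn}
We call $S$ \emph{Wallman} if it is conjunctive and coatomic.
\end{dfn}

\begin{thm}\label{Answer}
$S$ is isomorphic to a relatively compact $\cup$-subbasis iff $S$ is Wallman, in which case $(\widehat{S}_p)_{p\in S}$ is such a subbasis.
\end{thm}

\begin{proof}
Necessity follows from Proposition \ref{RelComplete} and Corollary \ref{Duality}.  Conversely, if $S$ is Wallman then we can identify it with $(\widehat{S}_p)_{p\in S}$.  Coatomicity says that no proper ideal covers $\widehat{S}$, so each $\widehat{S}_p$ is relatively compact, by \eqref{Alexander}.
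\end{proof}

By Example \ref{Pairs}, `conjunctive' can not be weakened to `subfit' here.  For locally compact spaces, however, we can keep subfitness and use only one quantifier over ideals.  To do so we express the way-below relation $\ll$ of domain theory \cite{GHK} in terms of the order.

\begin{dfn}
We write $p\Subset q$ if, for every ideal $I\not\ni p$ and every $s\in S$,
\[\exists f\in S\ (s\leq q\vee f\text{ and }q\notin I\vee f).\]
We call $S$ \emph{weakly round} if, for every $p$, there is some $q$ with $p\Subset q$.
\end{dfn}

\begin{prp}\label{TwoSteps}
If $p\Subset q\Subset r$ then every ideal $I\not\ni p$ lies in an ideal completed by $q$.
\end{prp}

\begin{proof}
Take $f$ with $r\leq q\vee f$ and $q\notin I\vee f$.  Extend $I\vee f$ to an ideal $M$ that is maximal among those omitting $q$.  Given $s$, $q\Subset r$ yields $g$ with $s\leq r\vee g$ and $r\notin M\vee g$.  As $f\in M$, it follows that $q\notin M\vee g$, so $g\in M$.  Thus $s\leq q\vee f\vee g\in M\vee q$.
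\end{proof}

Call $X$ \emph{weakly core compact} if each point lies in open sets $U$ and $V$ with $U\ll V\ll X$.  This holds in every core compact space.  It also holds if each point has a compact neighbourhood $K$, closed or not: let $U$ be the interior of $K$, and let $V\supseteq K$ be a finite union of interiors of compact sets.

\begin{thm}\label{WeaklyRound}
$S$ is isomorphic to a relatively compact $\cup$-subbasis of a weakly core compact space iff $S$ is subfit and weakly round.  In this case $\Subset$ corresponds to $\ll$.
\end{thm}

\begin{proof}
Say $S$ is subfit and weakly round.  By Proposition \ref{TwoSteps}, $S$ is coatomic.  Given $p\nleq q$, take $p'$ with $p\Subset p'$ and then $t\geq q$ with $p\nleq t$ and $p'\leq p\vee t$.  By Proposition \ref{TwoSteps}, some ideal containing $t$ is completed by $p'$ and hence by $p$.  So $S$ is Wallman.  If $p\Subset q$ then every ideal omitting $p$ lies in a maximal ideal omitting $q$, so $\widehat{S}_p\ll\widehat{S}_q$, by \eqref{Alexander}.  As $\widehat{S}_q\ll\widehat{S}$, the spectrum is weakly core compact.

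Conversely, let $S$ be a relatively compact $\cup$-subbasis of weakly core compact $X$.  Any $p\in S$ is covered by finitely many open sets $U_i\ll V_i\ll X$.  Taking $q\in S$ containing every $V_i$, we get $p\ll q$.  It remains to show that $p\ll q$ implies $p\Subset q$.  An ideal $I\not\ni p$ can not cover $q$, so $I\subseteq I_x$, for some $x\in q$.  Given $s$, (Splitting) yields $f\in I_x$ with $s\subseteq q\cup f$, and $I\vee f\subseteq I_x$ omits $q$.
\end{proof}

\section{Definability}\label{Definability}

One would like to replace the quantifiers over ideals in Section \ref{Relative} by something closer to roundness.  We give two reasons why this is impossible.

\subsection{Infinitary Sentences}

Recall that $L_{\infty\infty}$ allows conjunctions, disjunctions and blocks of like quantifiers indexed by arbitrary sets.  We use its downward L\"owenheim--Skolem theorem (see \cite{Dic}): for each sentence $\sigma$, there is an infinite cardinal $\kappa$ such that any subset of size at most $\kappa$ of a model of $\sigma$ lies in a substructure of size at most $\kappa$ satisfying $\sigma$.

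\begin{thm}\label{Infinitary}
Let $\sigma$ be a sentence of $L_{\infty\infty}$, possibly involving symbols other than $\vee$, whose models are all Wallman semilattices.  Then some $T_1$ space with a basis of compact open sets is not homeomorphic to the spectrum of any model of $\sigma$.
\end{thm}

\begin{proof}
Take $\kappa$ as above, let $Z$ be the Cantor cube $2^\kappa$ and let $X=Z\times\omega$.  Give $X$ the $T_1$ topology with basic sets
\[(U\times[0,n])\setminus F,\qquad\text{for clopen }U\subseteq Z,\ n\in\omega\text{ and finite }F.\]
As $U$ is compact, any open cover of $U\times\{n\}$ has a finite subfamily covering all but finitely many points of $U\times[0,n]$.  So the basic set above is compact if $F$ misses $U\times\{n\}$, and these sets still form a basis.

Suppose $X$ is the spectrum of a model of $\sigma$.  By Theorem \ref{Answer}, we can identify the model with a relatively compact $\cup$-subbasis $S$ of $X$.  There are $\kappa$ sets of the form $U\times[0,n]$, all compact and open.  So $S$ has a substructure $T$ of size at most $\kappa$, satisfying $\sigma$, such that each $U\times[0,n]$ is a finite union of finite intersections from $T$, and each $Z\times[0,n]$ lies in some $s_n\in T$.

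Let $D$ be the union of all finite sets of the form $p\setminus t$, for $p,t\in T$.  As $|D|\leq\kappa<|Z|$, we have $z\in Z$ such that $\{z\}\times\omega$ misses $D$.  By the choice of $T$,
\[I=\{t\in T:(z,0)\notin t\}\]
is a proper ideal of $T$ covering $(Z\setminus\{z\})\times\omega\supseteq D$.  As $T$ is coatomic, some $p\in T$ completes some ideal $J\supseteq I$ of $T$.  Being relatively compact, $p$ lies in some $Z\times[0,n]$.  Take $t\in J$ with $s_{n+1}\subseteq p\cup t$.  Then $t\supseteq Z\times\{n+1\}$, so $p\setminus t$ is finite.  It thus lies in $D$ and hence in a member of $I$.  But then $p\in J$, a contradiction.
\end{proof}

In particular, neither the class in Theorem \ref{Answer} nor that in Theorem \ref{WeaklyRound} can be axiomatised by a set of first order or infinitary sentences, even with auxiliary relations.

\subsection{Set Quantifiers}

The semilattice operations on $\omega$ form a closed subset of the Polish space $\omega^{\omega\times\omega}$, so we can place classes of countable semilattices in the projective hierarchy.  Completeness below refers to Borel reductions.  We use two standard facts (see \cite[\S14 and \S37]{Kec}): analytic sets are projections of $G_\delta$ sets along $2^\omega$, and a $\mathbf{\Pi}^1_n$-complete set is not $\mathbf{\Sigma}^1_n$.

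Our examples are built from ordered spaces, in the manner of Priestley \cite{Pri}.  Let $Z=2^\omega\times2^\omega$, with first projection $\pi:Z\to2^\omega$, and let
\[\Omega=Z\times(\omega+1)\times\omega\qquad\text{and}\qquad L_n=Z\times(\omega+1)\times[0,n].\]
Here $\omega+1$ is a convergent sequence and $\omega$ is discrete.  Given a partial order on an open set $Y\subseteq\Omega$, let $S_Y$ be the countable distributive lattice of compact open down-sets of $Y$.  We call $Y$ \emph{admissible} if $S_Y$ covers $Y$, every $(z,k,n)\in Y$ with $k<\omega$ is maximal, and
\begin{equation}\label{Priestley}
y\nleq y'\qquad\Rightarrow\qquad\exists p\in S_Y\ (y'\in p\not\ni y).
\end{equation}

\begin{prp}\label{Admissible}
If $Y$ is admissible then $S_Y$ is conjunctive.  Moreover:
\begin{enumerate}
\item $S_Y$ is Wallman iff every point lies below a maximal point.
\item $S_Y$ is weakly round if every $y\in p\in S_Y$ lies below a maximal point of $Y$ belonging to $p$.
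\item $\widehat{S_Y}$ is Hausdorff if no point lies below two distinct maximal points.
\end{enumerate}
\end{prp}

\begin{proof}
Each $I_y=\{p\in S_Y:y\notin p\}$ is a proper ideal, and $I_y\subseteq I_{y'}$ iff $y\leq y'$.  By compactness, an ideal omitting $p$ lies in $I_y$, for some $y\in p$.  So the maximal ideals are the $I_y$ with $y$ maximal.  Maximal points are dense and each $p\setminus q$ is open, so $S_Y$ is conjunctive, and (1) follows.

In case (2), $S_Y$ is Wallman and every ideal omitting $p$ lies in a maximal ideal omitting $p$.  So the subbasic sets of the spectrum are compact, by \eqref{Alexander}, and Theorem \ref{WeaklyRound} applies.  For (3), the members of $S_Y$ containing $y$ form a down-directed family of compact sets with intersection $\{w:w\leq y\}$.  By compactness, points with no common lower bound lie in disjoint members of $S_Y$.
\end{proof}

\begin{thm}\label{Complexity}
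Among the semilattices on $\omega$,
\begin{enumerate}
\item the Wallman semilattices form a $\mathbf{\Pi}^1_2$-complete set,
\item the subfit weakly round semilattices form a $\mathbf{\Pi}^1_1$-complete set, and
\item the Wallman semilattices with Hausdorff spectrum form a $\mathbf{\Pi}^1_1$-complete set.
\end{enumerate}
The same holds among the subfit distributive lattices on $\omega$.
\end{thm}

\begin{proof}
\emph{Upper bounds.}  On $\omega$, conjunctivity is equivalent to subfitness, which is Borel.  By their definitions, coatomicity is $\mathbf{\Pi}^1_2$, while weak roundness and Hausdorffness of the spectrum are $\mathbf{\Pi}^1_1$.  This deals with (1) and (2).

For (3), call an ideal a \emph{value} if it is maximal among the ideals omitting some given element.  We claim that a conjunctive $S$ with Hausdorff spectrum is coatomic iff every value is completed by some element, which is a $\mathbf{\Pi}^1_1$ condition.  It is sufficient, as every proper ideal extends to a value.  Conversely, let $S$ be a relatively compact $\cup$-subbasis of a Hausdorff space and let $V$ be maximal among ideals omitting $p$.  If $V$ left two points uncovered, we would have a non-empty finite $E\subseteq S\setminus V$ with $\bigcap E=\emptyset$.  Some $v\in V$ would satisfy $p\subseteq v\cup e$, for all $e\in E$, and hence $p\subseteq v$, a contradiction.  So $V$ covers all but one point, and any $q\in S$ containing that point completes $V$.

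\emph{Constructions.}  Given closed sets $\emptyset=F_0\subseteq F_1\subseteq\cdots\subseteq Z$, let $G=Z\setminus\bigcup_{n<\omega}F_n$.  We define one admissible $Y$ for each part of the theorem.  In each case, distinct points are comparable only as displayed.  To check \eqref{Priestley}, we take
\[y=(z,k,m)\nleq y'=(z',k',n).\]

(1) Let $Y=\Omega$, where
\[(z,\omega,m)<(z',\omega,n)\qquad\Leftrightarrow\qquad m<n,\ \pi(z)=\pi(z')\text{ and }z\in F_n.\]
This is transitive as the $F_n$ increase, and each $L_n$ is in $S_Y$.  If $m>n$ then $L_n$ witnesses \eqref{Priestley}.  If $(\pi(z),k)\neq(\pi(z'),k')$, we can use the part of $L_n$ lying over a suitable clopen subset of $2^\omega\times(\omega+1)$.  Otherwise, $m=n$ or $k<\omega$ or $z\notin F_n$.  Each of these conditions defines an open set of points that are maximal in $L_n$, so we can remove a small clopen neighbourhood of $y$ from $L_n$.

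A point $(z,\omega,m)$ is maximal iff $z\in G$.  If $z\notin G$ then it lies below $(z',\omega,n)$ whenever $\pi(z')=\pi(z)$ and $n$ is large enough.  So Proposition \ref{Admissible} yields
\[S_Y\text{ is Wallman}\qquad\Leftrightarrow\qquad\pi[G]=2^\omega.\]

(2) Let $Y=\Omega$, put $F_\omega=Z$ and define
\[(z,\omega,m)\leq(z,k,n)\qquad\Leftrightarrow\qquad m\leq n\text{ and }z\in F_k.\]
If $m>n$ or $z\neq z'$ then the part of $L_n$ over a clopen subset of $Z$ witnesses \eqref{Priestley}.  If $k<\omega$, we can remove a small clopen neighbourhood of $y$ from $L_n$.  Otherwise $z\notin F_{k'}$, so $k'<\omega$ and we can use $U\times\{k'\}\times\{n\}$, for a clopen $U\ni z$ missing $F_{k'}$.

If $z\in G$ then $(z,\omega,0)$ lies below no maximal point.  If $z\notin G$ and $(z,\omega,m)\in p\in S_Y$ then $(z,\omega,m)\leq(z,k,m)\in p$, for all large $k<\omega$.  So $S_Y$ is weakly round if $G=\emptyset$, and is not even Wallman otherwise.

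(3) Let $Y=\{(z,k,n)\in\Omega:z\notin F_n\}$, where
\[(z,\omega,m)<(z,\omega,n)\qquad\Leftrightarrow\qquad m<n.\]
Let $U$ range over the clopen neighbourhoods of $z'$ missing $F_n$.  Consider the sets $U\times\{k'\}\times\{n\}$ if $k'<\omega$, and the sets $U\times[j,\omega]\times[0,n]$, for $j<\omega$, if $k'=\omega$.  These are members of $S_Y$ with intersection $\{w:w\leq y'\}$, so $Y$ is admissible.  The points above any given point form a chain, so the spectrum is Hausdorff.  The chain above $(z,\omega,m)$ has a maximum iff $z\notin G$, so $S_Y$ is Wallman iff $G=\emptyset$.

\emph{Reductions.}  If $P\subseteq2^\omega$ is $\mathbf{\Pi}^1_2$, there is a $G_\delta$ set $G\subseteq2^\omega\times Z$ whose sections satisfy $a\in P\Leftrightarrow\pi[G_a]=2^\omega$.  If $P$ is $\mathbf{\Pi}^1_1$, we can instead arrange that $a\in P\Leftrightarrow G_a=\emptyset$.  Write the complement of $G$ as an increasing union of closed sets, starting with $\emptyset$.  Applying the relevant construction to their sections at $a$, we obtain $Y_a$.

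The sets $\{(a,y):y\notin Y_a\}$ and $\{(a,y,y'):y\leq y'\text{ in }Y_a\}$ are $\sigma$-compact.  So, for each of the countably many compact open $p\subseteq\Omega$, the set $\{a:p\notin S_{Y_a}\}$ is $\sigma$-compact and hence Borel.  Each $S_{Y_a}$ is infinite, as it contains $U\times(\omega+1)\times\{0\}$, for all clopen $U\subseteq Z$.  Listing its members according to a fixed enumeration of the compact open subsets of $\Omega$, we get a Borel map from $2^\omega$ to the subfit distributive lattices on $\omega$.  This is the required reduction of $P$.
\end{proof}

Thus no second order sentence with prefix $\exists\forall$ defines the Wallman semilattices, even among countable subfit distributive lattices.  Likewise, no existential second order sentence defines the classes in (2) and (3).  We finish by showing that the complexity in (1) can not be lowered by selecting special subbases.

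\begin{cor}
For any $\mathbf{\Sigma}^1_2$ set $\mathcal{K}$ of Wallman semilattices on $\omega$, there is a Wallman semilattice on $\omega$ whose spectrum is not homeomorphic to that of any member of $\mathcal{K}$.
\end{cor}

\begin{proof}
Suppose not.  We claim that a semilattice $S$ on $\omega$ is then Wallman iff it is subfit and there are $T\in\mathcal{K}$, $h:S\to T$ and continuous maps $f:\widehat{S}\to\widehat{T}$ and $g:\widehat{T}\to\widehat{S}$ with
\[g\circ f=\mathrm{id}\qquad\text{and}\qquad f[\widehat{S}_p]\subseteq\widehat{T}_{h(p)},\text{ for all }p\in S.\]
If $S$ is Wallman, take $f$ to be a homeomorphism, in which case $h$ exists by relative compactness.  Conversely, these conditions make each $\widehat{S}_p\subseteq g[\widehat{T}_{h(p)}]$ relatively compact, so $S$ is Wallman, by Proposition \ref{SubfitConj}, Corollary \ref{Duality} and Theorem \ref{Answer}.

Any relation $R$ between finite subsets of $S$ and elements of $T$ defines a map $f_R:2^S\to2^T$, Borel in $R$ and $M$ jointly, by
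\[f_R(M)=\{t\in T:\forall E\ (E\mathrel{R}t\ \Rightarrow\ E\cap M\neq\emptyset)\}.\]
The continuous maps from $\widehat{S}$ to $\widehat{T}$ are exactly the restrictions of those $f_R$ that take $\widehat{S}$ into $\widehat{T}$.  Coding $f$ and $g$ in this way, the requirements on $f$, $g$ and $h$ become $\mathbf{\Pi}^1_1$.  So the Wallman semilattices form a $\mathbf{\Sigma}^1_2$ set, contradicting Theorem \ref{Complexity}.
\end{proof}

\end{document}
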